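# A short proof of the Kühnert–Rice–Aue rate for invertible Hilbert-space processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühnert, Rice and Aue obtained the rate $O_P(K^{-\beta})$ for a truncated Tikhonov estimator of the operators of an invertible Hilbert-space process. We give a one-page proof of their theorem, including repeated eigenvalues, whose only spectral tool is the min–max principle. Two of their assumptions are not needed. The proof shows that their Sobolev condition, with a growing number of lags, forces the process to be white noise. We therefore also give an independent short proof of an error bound that applies to dependent processes. It improves the rate claimed in their main example.

## 1. The theorem

### Setting

As in [1], let $H$ be a real, separable, infinite-dimensional Hilbert space. Write $x\otimes y=\langle x,\cdot\rangle y$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

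Let $(X_k)_{k\in\mathbb Z}$ be a centered, weakly stationary process in $H$ with

$$X_k=\sum_{j\ge1}\psi_jX_{k-j}+\varepsilon_k .\tag{1}$$

The $\psi_j$ are Hilbert–Schmidt and $\sum_j\|\psi_j\|<\infty$. The innovations $\varepsilon_k$ form a white noise with injective covariance $C_\varepsilon$.

As usual for innovations, $\varepsilon_k$ is uncorrelated with $X_{k-1},X_{k-2},\dots$. In [1] this convention is implicit: it is equivalent to the Yule–Walker equations (3.8) asserted there. The theorem is false without it (Section 4.1).

Put $\sigma^2=E\|X_0\|^2$, $\tau_L=\sum_{j>L}\|\psi_j\|$ and $Y_k=(X_k,\dots,X_{k-L+1})\in H^L$. Define

$$\Psi_L=(\psi_1\ \cdots\ \psi_L),\qquad C_L=E[Y_0\otimes Y_0],\qquad D_L=E[Y_0\otimes X_1].$$

Let $\lambda_i=\lambda_i(L)$ be the eigenvalues of $C_L$ in nonincreasing order, with an orthonormal eigenbasis $c_i=c_i(L)$. Let $\Lambda_K$ be the reciprocal of the gap between $\lambda_K$ and the next strictly smaller eigenvalue.

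From $X_1,\dots,X_N$, form

$$\hat C=\frac1N\sum_{k=L}^{N}Y_k\otimes Y_k,\qquad \hat D=\frac1N\sum_{k=L}^{N-1}Y_k\otimes X_{k+1},\qquad \hat\Psi=\hat D(\hat C+\theta I)^{-1}\hat P .$$

Here $\hat P$ projects onto the eigenvectors of the $K$ largest eigenvalues $\hat\lambda_1\ge\dots\ge\hat\lambda_K$ of $\hat C$. The parameters $L$, $K$ and $\theta>0$ depend on $N$. Set

$$\delta=\|\hat C-C_L\|_2,\qquad \eta=\|\hat D-D_L\|_2 .$$

For a fixed $\beta>0$, consider the following conditions as $N\to\infty$.

**(A)** $\delta=O_P(L^{3/2}N^{-1/2})$ and $\eta=O_P(LN^{-1/2})$.

**(B)** $S_L:=\sum_i i^{2\beta}\|\Psi_Lc_i\|^2=O(1)$.

**(C)** $L=O(K)$, and

$$K^{\beta+1/2}\Lambda_K^2L^2=O(N^{1/2}),\qquad \tau_L=O(\lambda_K\Lambda_K^2K^{1/2}L^{3/2}N^{-1/2}),\qquad \theta=O(\lambda_KK^{-\beta}).$$

**Theorem 1.** *If $K,L\to\infty$ and (A), (B), (C) hold, then*

$$\|\hat\Psi-\Psi_L\|_2=O_P(K^{-\beta}).$$

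This contains Theorem 3.1, the main theorem of [1]. Condition (A) is from their Assumption 3.3, and (C) lists their rate conditions. Condition (B) follows by Parseval's identity from their Sobolev condition, Assumption 3.4. We do not need their Assumption 3.5 (eigenspaces of dimension $O(L)$) or Assumption 3.6 (distinct empirical eigenvalues).

### Previous work

The only earlier proof I know is the one in [1]. It establishes injectivity of $C_L$, treats an auxiliary finite-rank model through a four-term error decomposition, and compares empirical and population truncated inverses. That comparison uses two perturbation lemmas of Reimherr [2] and estimates of empirical eigengaps.

Related results concern other estimators or hypotheses. Hörmann and Kidziński [3] prove consistency of principal component regression for dependent data. Kuenzer [4] treats a two-step functional ARMA estimator. For autoregressions of order one, Caponera and Panaretos [5] and Zhao [6] obtain rates for untruncated Tikhonov estimators under source conditions, and Mas and Roche [7] obtain minimax prediction rates.

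### What is new

1. **A short proof of Theorem 1.** Section 2 is the entire proof. It never compares empirical and population eigenvectors. Its main step is that $\Psi_Lc_i(L)\to0$ for each fixed $i$. Consequently, the hypotheses of [1, Theorem 3.1] hold only when all $\psi_j$ vanish.
2. **A bound for dependent processes.** Section 3 proves a finite-sample inequality that does not assume (B). For fixed or growing $L$, it gives the rate $(1+S_L^{1/2})K^{-\beta}$ whenever $\lambda_K>\lambda_{K+1}$.
3. **A limit on perturbation arguments.** When $\lambda_K=\lambda_{K+1}$, the fixed-$L$ analogue of Theorem 1 is false (Section 4.2). Any proof of the full statement must therefore use $L\to\infty$, as ours does.

## 2. Proof of Theorem 1

We use two standard consequences of the min–max principle for positive compact operators. Compressing an operator to a closed subspace does not increase its $i$th largest eigenvalue. Also, $|\hat\lambda_i-\lambda_i|\le\delta$ for all $i$ (Weyl's inequality).

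Taking covariances with $Y_0$ in (1) at $k=1$ gives

$$D_L=\Psi_LC_L+R_L,\qquad \|R_Lc_i\|\le\sigma\tau_L\sqrt{\lambda_i}.\tag{2}$$

Here $R_L=E\big[Y_0\otimes\sum_{j>L}\psi_jX_{1-j}\big]$, and the bound is Cauchy–Schwarz, since $E\langle Y_0,c_i\rangle^2=\lambda_i$.

**Lemma 2.** *For every fixed $i$, $\|\Psi_Lc_i(L)\|\to0$ as $L\to\infty$.*

The idea is that a leading principal component that helped to predict $X_1$ would make the leading eigenvalues jump when $X_1$ is adjoined. For scalar AR(1) processes, the lemma can be read off from the classical sinusoidal eigenvectors; see [8].

*Proof.* By stationarity, $C_{L+1}$ is the covariance operator of $(X_1,Y_0)$. Thus

$$C_{L+1}(0,v)=(D_Lv,\,C_Lv),\qquad v\in H^L.\tag{3}$$

In particular, $C_L$ is a compression of $C_{L+1}$, so $\lambda_i(L)$ is nondecreasing in $L$. It is positive because $C_1\ge C_\varepsilon$. Since $\operatorname{tr}C_L=L\sigma^2$, the nonnegative increments $\lambda_i(L+1)-\lambda_i(L)$ sum over $i$ to $\sigma^2$. Hence $\lambda_i(L)$ either has a finite positive limit or tends to infinity with bounded increments. In both cases,

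$$\lambda_i(L+1)/\lambda_i(L)\to1 .$$

Fix $m$. Put $g_i=D_Lc_i/\lambda_i$, and let $G=(\langle g_i,g_j\rangle)_{i,j\le m}$, a positive semidefinite matrix. By (3), $C_{L+1}(0,c_i)=\lambda_i(g_i,c_i)$. So the compression of $C_{L+1}^2$ to the span of the orthonormal vectors $(0,c_1),\dots,(0,c_m)$ has entries $\lambda_i\lambda_j(I+G)_{ij}$. By min–max, its determinant is at most $\prod_{i\le m}\lambda_i(L+1)^2$. Therefore

$$1+\sum_{i\le m}\|g_i\|^2=1+\operatorname{tr}G\le\det(I+G)\le\prod_{i\le m}\frac{\lambda_i(L+1)^2}{\lambda_i(L)^2}\longrightarrow1 .$$

Thus $\|g_i\|\to0$, and (2) gives $\|\Psi_Lc_i\|\le\|g_i\|+\sigma\tau_L/\sqrt{\lambda_i(1)}\to0$. ∎

*Proof of Theorem 1.* For every $m$,

$$\sum_{j\le L}\|\psi_j\|_2^2=\sum_i\|\Psi_Lc_i\|^2\le\sum_{i\le m}\|\Psi_Lc_i\|^2+m^{-2\beta}S_L .$$

Let $N\to\infty$ and then $m\to\infty$. Lemma 2 and (B) show that every $\psi_j$ is zero. Hence $\Psi_L=0$ and, by (2), $D_L=0$.

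Next, $K\lambda_K\le\operatorname{tr}C_L=L\sigma^2=O(K)$. So $\Lambda_K\ge1/\lambda_K$ is bounded away from zero, and (A) and (C) give

$$\frac{\delta+\eta}{\lambda_K}\le\Lambda_K(\delta+\eta)=O_P(\Lambda_K^2L^{3/2}N^{-1/2})=O_P(K^{-\beta}).\tag{4}$$

In particular, with probability tending to one, $\delta\le\lambda_K/2$ and hence $\hat\lambda_K\ge\lambda_K/2$. On this event,

$$\|\hat\Psi-\Psi_L\|_2=\|(\hat D-D_L)(\hat C+\theta I)^{-1}\hat P\|_2\le\frac{2\eta}{\lambda_K}.$$

By (4), this is $O_P(K^{-\beta})$. ∎

## 3. A bound for dependent processes

This section uses neither Lemma 2 nor (B). It combines the usual residual identity for least squares with the $\sin\Theta$ argument of Davis and Kahan [9]. We use the latter with two different cut-offs, as in [10], and include its proof.

Let $P_m$ be the orthogonal projection onto the span of $c_1,\dots,c_m$.

**Proposition 3.** *Let $1\le m\le K$ with $\lambda_m>\lambda_{K+1}$. On the event $\delta\le\lambda_K/2$,*

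$$\|\hat\Psi-\Psi_L\|_2\le\frac{2}{\lambda_K}\Big(\eta+\sigma^2\sqrt L\,\tau_L+(\delta+\theta)\|\Psi_L\|_2\Big)+\frac{2\delta\|\Psi_L\|_2}{\lambda_m-\lambda_{K+1}}+\|\Psi_L(I-P_m)\|_2 .$$

*Proof.* Drop the subscript $L$ and put $Q=I-\hat P$. Then

$$\hat\Psi-\Psi=(\hat D-\Psi\hat C-\theta\Psi)(\hat C+\theta I)^{-1}\hat P-\Psi Q .$$

By (2),

$$\hat D-\Psi\hat C=(\hat D-D)-\Psi(\hat C-C)+R,\qquad \|R\|_2\le\sigma\tau_L\sqrt{\operatorname{tr}C}=\sigma^2\sqrt L\,\tau_L .$$

Since $\|(\hat C+\theta I)^{-1}\hat P\|\le2/\lambda_K$, this gives the first term of the bound.

It remains to bound $\Psi Q$. As $P_m$ commutes with $C$ and $Q$ with $\hat C$,

$$CP_mQ=(P_mQ)(\hat CQ)+P_m(C-\hat C)Q .$$

Take norms and use $\|\hat CQ\|=\hat\lambda_{K+1}\le\lambda_{K+1}+\delta$. This gives $\lambda_m\|P_mQ\|\le\lambda_{K+1}\|P_mQ\|+2\delta$, so for every sample

$$\|P_mQ\|\le\frac{2\delta}{\lambda_m-\lambda_{K+1}}.\tag{5}$$

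Finally, $\|\Psi Q\|_2\le\|\Psi\|_2\|P_mQ\|+\|\Psi(I-P_m)\|_2$. ∎

**Corollary 4.** *Let $K\to\infty$, with $L$ fixed or growing. Assume (A), (C), $S_L<\infty$ and $\lambda_K>\lambda_{K+1}$. Then*

$$\|\hat\Psi-\Psi_L\|_2=O_P\big((1+S_L^{1/2})K^{-\beta}\big).$$

*Proof.* Take $m=K$, so that $1/(\lambda_m-\lambda_{K+1})=\Lambda_K$. We have $\|\Psi_L\|_2\le S_L^{1/2}$ and $\|\Psi_L(I-P_K)\|_2\le S_L^{1/2}K^{-\beta}$. Estimate (4), which used only (A) and (C), controls the terms containing $\delta$ and $\eta$. It also shows that $P(\delta\le\lambda_K/2)\to1$. By (C), both $\sqrt L\,\tau_L/\lambda_K$ and $\theta/\lambda_K$ are $O(K^{-\beta})$. ∎

Choosing $m<K$ removes the need for a gap at $K$, as the next example shows.

**The main example of [1].** Let $(e_n)$ be an orthonormal basis of $H$. Take $\psi_j=\psi^j$, where

$$\psi e_n=p_ne_n,\qquad \tfrac12>p_1\ge p_2\ge\dots>0,\qquad \sum_n n^{2\beta}p_n^2<\infty .$$

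Let the innovations be i.i.d., with finite fourth moment and covariance $\operatorname{diag}(a_n)$, where $a_n\asymp n^{-a}$ and $a>1$.

Example 3.1 of [1] claims the Sobolev condition for this process, which Section 2 rules out. The calculation there treats $\langle\Psi_Lc_i,e_n\rangle$ as zero for $i\ne n$, but each coordinate $e_n$ contributes $L$ eigenvectors of $C_L$. Proposition 3 does apply, as follows.

We have $X_k=\varepsilon_k+\sum_{j\ge1}2^{j-1}\psi^j\varepsilon_{k-j}$. Uniformly in $|h|\le L$, the autocovariances of the sequence $X_k\otimes X_{k+h}$ are therefore bounded and decay geometrically beyond lag $L$. So each block of $\hat C-C_L$ and $\hat D-D_L$ has mean squared Hilbert–Schmidt norm $O(L/N)$. Summing over blocks gives (A).

The coordinates of $X$ are mutually uncorrelated at all lags. The $n$th has spectral density

$$\frac{a_n}{2\pi}\left|\frac{1-p_ne^{i\omega}}{1-2p_ne^{i\omega}}\right|^2\asymp n^{-a}.$$

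Hence $C_L$ is a direct sum of $L\times L$ matrices, the $n$th with spectrum in $[bn^{-a},Bn^{-a}]$, for constants $0<b\le B$.

Take $K=JL$ with $J$ large, and let $m$ count the eigenvalues that are at least $2BJ^{-a}$. Then $\lambda_K\ge bJ^{-a}$ and $\lambda_m-\lambda_{K+1}\ge BJ^{-a}$. The range of $P_m$ contains every summand with $n\le(b/(2B))^{1/a}J$, so $\|\Psi_L(I-P_m)\|_2=O(J^{-\beta})$.

Choose $L=\lceil\log_2N\rceil$, so that $\tau_L\le1/N$. With $\theta=L^{3/2}N^{-1/2}$ and $J=\lceil\theta^{-1/(a+\beta)}\rceil$, Proposition 3 gives

$$\|\hat\Psi-\Psi_L\|_2=O_P(J^a\theta+J^{-\beta})=O_P\Big(\big(N^{-1}\log^3N\big)^{\beta/(2a+2\beta)}\Big).$$

This is faster than the rate $N^{-\beta/(5+4a(1-c)+2\beta)}$, for small $c>0$, claimed in [1].

## 4. Two counterexamples

The proofs above do not depend on this section. It shows that neither the convention on innovations nor the condition $L\to\infty$ can be removed from Theorem 1.

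### 4.1. The innovations must be uncorrelated with the past

Let $X_k$ be i.i.d. Gaussian with covariance $\operatorname{diag}(n^{-2})$, and put $\psi_j=3\cdot2^{-j}\,e_1\otimes e_1$. The filter

$$1-\sum_{j\ge1}3\cdot2^{-j}z^j=\frac{1-2z}{1-z/2}$$

has constant modulus $2$ on the unit circle. So the sequence $\varepsilon_k$ defined by (1) is a white noise with injective covariance.

Take $K=L=\lceil\log_2N\rceil$ and $\theta=K^{-\beta}$. For $i\le L$, let $c_i$ be $e_1$ placed in the $i$th slot. Then $\lambda_K=1$, $\Lambda_K=4/3$ and $S_L=9\sum_{i\le L}i^{2\beta}4^{-i}$, and (A), (B), (C) hold. Theorem 1, applied to the representation with zero coefficients, gives $\|\hat\Psi\|_2\to0$ in probability. But $\|\Psi_L\|_2^2\to3$.

### 4.2. With fixed $L$, a repeated eigenvalue can destroy the rate

Take $L=\beta=1$. Put $n_0=1$ and, for $r\ge1$,

$$n_r=8^r(n_{r-1}+1)^2,\qquad w_r=\frac{2^{-r}}{n_{r-1}+1},\qquad \mu_r=\frac{4^{-r}}{n_r},\qquad N_r=\frac{n_r^3}{\mu_r^4}.$$

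Call the coordinates $n_{r-1}<i\le n_r$ block $r$, and let $u=\sum_rw_re_{n_{r-1}+1}$.

Let $C=\operatorname{diag}(\lambda_i)$ with $\lambda_1=1$. On block $r$, let the $\lambda_i\in[\mu_r,2\mu_r]$ decrease strictly, except that the last two equal $\mu_r$. Choose them so close to $\mu_r$ that replacing them all by $\mu_r$ changes the law of $N_r$ independent $\mathcal N(0,C)$ vectors by at most $1/r$ in total variation. For $N_r\le N<N_{r+1}$, take $K=n_r-1$ and $\theta=\lambda_K/K$.

**The process.** Let $\xi_ke_1+W_k$ be i.i.d. $\mathcal N(0,C)$, with $W_k\perp e_1$. Set

$$t_k=\operatorname{sgn}\langle u,W_k\rangle,\qquad X_k=t_{k-1}|\xi_k|e_1+W_k .$$

This process is stationary and $1$-dependent, with marginal law $\mathcal N(0,C)$. Since $E[t_0W_0]$ is a positive multiple of $Cu$, we have $E[X_0\otimes X_1]=\psi C$, where $\psi=\kappa\,u\otimes e_1$ for some $\kappa>0$.

As $\psi^2=0$, it follows that $E[X_0\otimes X_h]=\psi^hC$ for all $h\ge0$. Thus $\varepsilon_k=X_k-\psi X_{k-1}$ is uncorrelated with the past. Its coordinates are independent and nondegenerate, so its covariance is injective.

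Condition (A) follows from $1$-dependence. Condition (B) holds because $S_1=\kappa^2\sum_r4^{-r}$. Condition (C) holds because $\Lambda_K\le2/\mu_r$ and $\tau_1=0$.

**The error.** Put $Q=I-\hat P$. Since $\hat\Psi Q=0$, we have $\|\hat\Psi-\psi\|_2\ge\kappa\|Qu\|$. By symmetry of $W_k$, the vectors $t_{k-1}X_k$ are i.i.d., and hence so are the operators $X_k\otimes X_k$. So $\hat C$ has the law of the empirical covariance of $N$ independent $\mathcal N(0,C)$ vectors.

Let $N=N_r$. At a cost of $1/r$ in probability, replace the variances on block $r$ by $\mu_r$. With $m=n_{r-1}$, inequality (5) gives

$$\|P_mQ\|\le2\delta/\mu_r=O_P(N_r^{-1/2}/\mu_r)=o_P(1).$$

The range of $Q$ has codimension $n_r-1$, so it contains a unit vector $v$ in the span of $e_1,\dots,e_{n_r}$. By the last display, the norm of the component of $v$ in block $r$ tends to $1$ in probability.

The law of $Q$ is now invariant under orthogonal changes of coordinates in block $r$. Let $U$ be uniform on the unit sphere of that block, independent of $Q$, and put $u'=u-w_re_{m+1}$. Then

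$$\|Qu\|\overset{d}{=}\|Q(u'+w_rU)\|\ge|\langle v,u'\rangle+w_r\langle v,U\rangle| .$$

Conditionally on $Q$, the variable $\sqrt{n_r}\langle v,U\rangle$ is asymptotically standard normal. Its probability of lying in an interval of vanishing length therefore tends to zero, uniformly in the position of the interval. Since $Kw_r/\sqrt{n_r}\sim2^{r/2}\to\infty$, we conclude that

$$K\|\hat\Psi-\psi\|_2\to\infty\quad\text{in probability along }N=N_r .$$

### 4.3. The remaining assumptions of [1]

Both examples satisfy Assumptions 3.4–3.6 of [1], with $L=1$ in the second. The operators have range $\mathbb Re_1$, so the extra weight in their Sobolev sum is harmless. The eigenspaces have dimension at most $2L$.

For Assumption 3.6, it suffices to consider an i.i.d. Gaussian sample. Condition on all but the first $N$ coordinates of each observation. The discriminant of the Gram matrix of $Y_L,\dots,Y_N$ is a polynomial in the remaining coordinates. It is not identically zero, as one sees by taking large orthogonal vectors with increasing norms. So the eigenvalues of this matrix are almost surely distinct.

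In particular, the fixed-order statement [1, Corollary 5.1] needs an additional hypothesis. By Corollary 4, $\lambda_K>\lambda_{K+1}$ suffices.
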